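\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\parskip\smallskipamount
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\pr}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}

\title{On the phase diagram of high-dimensional\\ immunization contact processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the contact process on $\Z^{d}$ in which first infections occur at rate $\lambda$ and reinfections at rate $\mu$, for $\mu$ near the critical value $\mu_{c}$ of the ordinary contact process. In high dimensions and for $\mu\leq\mu_{c}$, we prove that the process survives and spreads linearly if $\lambda-\mu_{c}$ exceeds a large multiple of $\mu_{c}-\mu$, and that it dies out if $\lambda-\mu_{c}$ is less than a small multiple. Thus the phase of annular growth reaches the contact process critical point, and does so with finite nonzero slope, as predicted in the physics literature. For $\lambda<\mu_{c}$ we prove that the survival probability vanishes faster than any power as $\mu\downarrow\mu_{c}$, and that the critical lifetime has a stretched exponential tail. The results hold for sufficiently spread-out models in every dimension $d>4$, with a weaker survival condition if $d<12$.
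\end{abstract}

\section{Introduction and main results}\label{S1}

For $x,y\in\Z^{d}$, let $x\sim y$ mean either that $|x-y|_{1}=1$ (the \textit{nearest neighbours model}, for which we set $r=1$) or that $0<|x-y|_{\infty}\leq r$ (the \textit{spread-out model} of range $r$). For $S\subset\Z^{d}$ put $n_{x}(S)=|\{y\in S:y\sim x\}|$. The \textit{three state contact process} with parameters $(\lambda,\mu)$ is the Markov process $\zeta_{t}\in\{-1,0,1\}^{\Z^{d}}$ in which, writing $I_{t}=\{x:\zeta_{t}(x)=1\}$, the state of $x$ changes as follows:
\[
\begin{array}{rl}
-1\rightarrow1 & \mbox{ at rate } \lambda\, n_{x}(I_{t}),\\
0\rightarrow1 & \mbox{ at rate } \mu\, n_{x}(I_{t}),\\
1\rightarrow0 & \mbox{ at rate } 1.
\end{array}
\]
The states $1$, $0$ and $-1$ stand for infected, recovered and never infected. So $V_{t}=\{x:\zeta_{t}(x)\geq0\}$ is the set of sites infected by time $t$, and we identify $\zeta_{t}$ with the pair $(I_{t},V_{t})$. Unless stated otherwise, $I_{0}=V_{0}=\{0\}$. Put $V_{\infty}=\bigcup_{t}V_{t}$ and
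\[
\beta(\lambda,\mu)=\pr(I_{t}\neq\emptyset\mbox{ for all }t).
\]
The process \textit{survives} if $\beta>0$. The case $\lambda=\mu$ is the contact process, whose critical value we call $\mu_{c}$. If $\lambda<\mu$, a first infection weakens its host. This is the reverse immunization process, whose supercritical growth on $\Z$ was described by Tzioufas \cite{T}. If $\lambda>\mu$, a first infection gives partial immunity, and the process is no longer attractive \cite{S,T2}.

Durrett and Schinazi \cite{DS} proved survival for $\mu>\mu_{c}$ and all $\lambda>0$. If $\lambda,\mu\leq\mu_{c}$ the process dies out, because the critical contact process does \cite{BG}. This leaves the quadrant $\mu\leq\mu_{c}<\lambda$. By a theorem of Stacey \cite{S}, survival there can only be weak: the epidemic moves outwards and abandons every site. Such \textit{annular growth} does not occur on $\Z$ when $\mu<\mu_{c}$. For $d\geq2$ it does occur when $\lambda$ is so large that first infections alone sustain the epidemic \cite{DS}.

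The rest of the phase diagram has been studied by physicists, for a discrete time version of the model. According to Grassberger, Chat\'e and Rousseau \cite{GCR}, for $d\geq2$ the boundary of the annular phase ends exactly at $(\mu_{c},\mu_{c})$. In other words, an arbitrarily small excess in the first infection rate makes up for some deficit in the reinfection rate. Dammer and Hinrichsen \cite{DH} predicted that above four dimensions this boundary arrives with finite nonzero slope. On the half-line $\mu=\mu_{c}$, $\lambda<\mu_{c}$, simulations and scaling arguments in low dimensions indicate that the usual critical power laws give way to stretched exponentials \cite{GCR,JH,DH}.

The following theorem establishes these three features in high dimensions. Parts \textit{(i)} and \textit{(ii)} confine the transition to a wedge with its tip at $(\mu_{c},\mu_{c})$. Parts \textit{(iii)} and \textit{(iv)} concern reverse immunization. The thresholds $d_{0}$ and $r_{0}(d)$ are those of Sakai's infrared bound for the ordinary contact process (Theorem \ref{IR} below), and we take $d_{0}\geq12$.

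\begin{thm}\label{main}
Consider the nearest neighbours model with $d\geq d_{0}$, or the spread-out model with $d>4$ and $r\geq r_{0}(d)$. Let $b=1$ if $d\geq12$ and $b=1/6$ otherwise. There are $c,C\in(0,\infty)$ such that:

(i) if $\mu<\mu_{c}$ and $\lambda\leq\mu_{c}+c(\mu_{c}-\mu)$, then $\E|V_{\infty}|<\infty$ and $\beta(\lambda,\mu)=0$;

(ii) if $\mu_{c}-c\leq\mu\leq\mu_{c}$ and $\lambda>\mu_{c}+C(\mu_{c}-\mu)^{b}$, then $\beta(\lambda,\mu)>0$, and for some $K=K(\lambda,\mu)<\infty$,
\begin{equation}\label{growth}
\inf_{x\in\Z^{d}}\pr(x\in V_{K|x|})>0.
\end{equation}

\noindent Further, let $a=(d-4)/(3d-4)$. For each $\lambda\in(0,\mu_{c})$ there are $c',C'\in(0,\infty)$ such that:

(iii) for all $\mu>\mu_{c}$, $\;\beta(\lambda,\mu)\leq C'\exp\big(-c'(\mu-\mu_{c})^{-a}\big)$;

(iv) for $\mu=\mu_{c}$ and all $t\geq2$,
\[
\exp\big(-C't^{d/(d+1)}\log t\big)\leq\pr(I_{t}\neq\emptyset)\leq C'\exp(-c't^{a}).
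\]
\end{thm}

In particular, on the line $\mu=\mu_{c}$ the process survives if and only if $\lambda>\mu_{c}$, and every such $\lambda$ also gives survival for some $\mu<\mu_{c}$. Part \textit{(iii)} contrasts with the ordinary contact process, whose survival probability vanishes linearly \cite{BW,Sa}: any amount of reverse immunization turns the transition into one of infinite order.

The dimensions $d=2,3,4$ remain open, although our survival criterion (Theorem \ref{crit}) is valid for all $d\geq2$. We do not prove that survival is monotone in $\lambda$ inside the wedge, and we do not claim that the exponents $a$ and $1/6$ are optimal.

The main obstacle in \textit{(ii)} is the lack of attractiveness. An early infection uses up the higher susceptibility of a site, so the process need not dominate a restarted copy of itself. In place of such a coupling we use a supermartingale. Let $u_{Z}(S)$ be the probability that the contact process with parameter $\mu$, started from $S$, never infects the set $Z$. We show that for $\lambda>\mu$,
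\[
1_{\{V_{t}\cap Z=\emptyset\}}\;u_{Z}(I_{t})\;u_{Z}(V_{t})^{-(1-\mu/\lambda)}
\]
is a supermartingale. Consequently the epidemic is very likely to reach any set that a contact process would very likely reach if \textit{all} of $V_{t}$ were infected at once. This reduces survival to an estimate on the range of the ordinary subcritical contact process.

The supermartingale rests on a correlation inequality of van den Berg and Kahn \cite{BK}. The idea of bounding the effect of one additional infection by submodularity goes back to Durrett's work on edge speeds \cite{D80}; see \cite{DS,AR} for one-dimensional processes with modified boundary rates. Our random targets $Z$ are a version of the ghost field of \cite{AB}, and our second moment bounds are of the tree-graph type of \cite{AN}.

Section \ref{S2} recalls what we need about the contact process and constructs the supermartingale. Section \ref{S3} proves two exponential estimates for the subcritical contact process. Section \ref{S4} contains the survival criterion and the proof of Theorem \ref{main}.

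\section{Preliminaries}\label{S2}

Throughout, $\Delta$ is the number of neighbours of a site, $\varrho=1+\mu_{c}\Delta$, and $\|\cdot\|$ is the $\ell^{2}$ norm. We write $S\cup x$ and $S\setminus x$ for $S\cup\{x\}$ and $S\setminus\{x\}$. All initial sets are finite. The letters $c,C$ denote positive finite constants which may change from line to line. Unless stated otherwise, they depend only on $d$ and the neighbour relation.

\subsection{The graphical construction}

Fix $\nu>0$. Put Poisson recovery marks at rate $1$ on each line $\{x\}\times[0,\infty)$, and Poisson arrows at rate $\nu$ for each ordered pair of neighbours. The contact process $\xi_{t}^{S}$ with parameter $\nu$ consists of the sites $z$ such that $S\times\{0\}$ is joined to $(z,t)$ by a path that runs forward in time, follows arrows and avoids recovery marks. Allowing only paths inside a finite set $B$ gives the confined process $\xi_{t,B}^{S}$. The \textit{ranges} are $R^{S}=\bigcup_{t}\xi_{t}^{S}$ and $R_{B}^{S}=\bigcup_{t}\xi_{t,B}^{S}$. The process increases with $\nu$. It is additive, $\xi_{t}^{S}=\bigcup_{x\in S}\xi_{t}^{x}$, and self-dual, meaning that $\{x:z\in\xi_{t}^{x}\}$ has the law of $\xi_{t}^{z}$. The same is true of the confined process; see \cite{L99}.

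The generators of $\xi_{t}$ and of $(I_{t},V_{t})$ are
\begin{align*}
L_{\nu}f(S)={}&\sum_{x\in S}[f(S\setminus x)-f(S)]+\nu\sum_{x\notin S}n_{x}(S)[f(S\cup x)-f(S)],\\
\cL f(I,V)={}&\sum_{x\in I}[f(I\setminus x,V)-f(I,V)]+\mu\sum_{x\in V\setminus I}n_{x}(I)[f(I\cup x,V)-f(I,V)]\\
&+\lambda\sum_{x\notin V}n_{x}(I)[f(I\cup x,V\cup x)-f(I,V)].
\end{align*}
For $\nu\leq\mu_{c}$, the contact process leaves $S$ at rate at most $\varrho|S|$. Comparing rates, $I_{t}$ can be coupled to lie between the contact processes with parameters $\min\{\lambda,\mu\}$ and $\max\{\lambda,\mu\}$. If $B\subset V_{0}$, it also dominates the confined process $\xi^{I_{0}}_{t,B}$ with parameter $\mu$. Counting paths shows that every moment of $|V_{t}|$ grows at most polynomially in $t$, which justifies our uses of Dynkin's formula.

For the contact process with parameter $\nu<\mu_{c}$, define
\[
G_{t}(x)=\pr(x\in\xi_{t}^{0}),\qquad g(x)=\int_{0}^{\infty}G_{t}(x)\,dt,\qquad\chi=\chi(\nu)=\sum_{x}g(x).
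\]
Note that $g(x)$ is the expected number of recoveries at $x$. Hence $g(0)\geq1$ and $\E|R^{0}|\leq\chi$. The dimension enters our arguments through the following result of Sakai \cite{Sa}, in which the bound on $\chi$ relies on Barsky and Wu \cite{BW}.

\begin{thm}\label{IR}
There are $d_{0}$ and $r_{0}(d)$ such that the following holds for the nearest neighbours model with $d\geq d_{0}$, and for the spread-out model with $d>4$ and $r\geq r_{0}(d)$. For all $\nu\in[\mu_{c}/2,\mu_{c})$, $k\in[-\pi,\pi]^{d}$ and $\omega\in\R$,
\begin{equation}\label{chi}
\frac{c}{\mu_{c}-\nu}\leq\chi(\nu)\leq\frac{C}{\mu_{c}-\nu},
\end{equation}
\begin{equation}\label{ir}
\Big|\int_{0}^{\infty}\sum_{x}e^{i(k\cdot x+\omega t)}G_{t}(x)\,dt\Big|\leq\frac{C}{|k|^{2}+|\omega|}.
\end{equation}
\end{thm}

In \cite{Sa} the infrared bound (\ref{ir}) is obtained for the time-discretized process, uniformly in the mesh. It passes to the limit by dominated convergence. Indeed, for fixed $\nu<\mu_{c}$ we have $\E|\xi^{0}_{t_{0}}|<1$ for some $t_{0}$, so submultiplicativity gives exponential decay in time, uniformly over all fine meshes.

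\subsection{Submodularity, superharmonic functions}

The results of this subsection hold in every dimension. Let $Z\subset B$ be finite sets. For the contact process with parameter $\mu$, put
\[
u_{Z,t}(S)=\pr(\xi_{s,B}^{S}\cap Z=\emptyset\mbox{ for all }s\leq t),\qquad u_{Z}(S)=\pr(R_{B}^{S}\cap Z=\emptyset).
\]
These are decreasing functions of $S\cap B$, and they are positive exactly when $S\cap Z=\emptyset$. Since $n_{x}(S)\geq n_{x}(S\cap B)$, the backward equations of the confined process give
\begin{equation}\label{backward}
L_{\mu}u_{Z}(S)\leq0,\qquad L_{\mu}u_{Z,t}(S)\leq\partial_{t}u_{Z,t}(S)\qquad\mbox{if }S\cap Z=\emptyset.
\end{equation}

The next lemma is the inequality of van den Berg and Kahn \cite{BK} in the present setting; see also \cite{BHK}. We include their argument for completeness.

\begin{lem}\label{bk}
For all $S,S'$ we have $u_{Z}(S)\,u_{Z}(S')\leq u_{Z}(S\cup S')\,u_{Z}(S\cap S')$.
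\end{lem}

\begin{proof}
Let $\mathcal{M}$ be the class of nonnegative decreasing functions on subsets of $B$ that satisfy this inequality. It is closed under products and limits, and it contains $1_{\{S\cap Z=\emptyset\}}$.

For small $\epsilon>0$, keep each pair $(y,z)\in B^{2}$ independently, with probability $1-\epsilon$ if $z=y$, $\mu\epsilon$ if $z\sim y$, and $0$ otherwise. Let $P_{S}$ be the law of the set of kept pairs with $y\in S$. For a set of pairs $E$, let $\bar{E}$ be the set of their second coordinates. Checking pair by pair, we find
\[
P_{S}(E)P_{S'}(E')\leq P_{S\cup S'}(E\cup E')P_{S\cap S'}(E\cap E').
\]
For $f\in\mathcal{M}$ we also have $f(\bar{E})f(\bar{E'})\leq f(\overline{E\cup E'})f(\overline{E\cap E'})$, because $\overline{E\cap E'}\subset\bar{E}\cap\bar{E'}$ and $f$ is decreasing. By the four functions theorem \cite{AD}, the decreasing function
\[
S\mapsto1_{\{S\cap Z=\emptyset\}}\sum_{E}P_{S}(E)f(\bar{E})
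\]
belongs to $\mathcal{M}$. Apply this operation $\lfloor t/\epsilon\rfloor$ times to $1_{\{S\cap Z=\emptyset\}}$ and let $\epsilon\downarrow0$. This gives $u_{Z,t}\in\mathcal{M}$. Finally let $t\to\infty$.
\end{proof}

Call a family of functions $f_{t}(I,V)\geq0$, $0\leq t\leq T$, \textit{superharmonic in $B$} if it depends only on $(I\cap B,V\cap B)$, is continuously differentiable in $t$, and satisfies $(\partial_{t}+\cL)f_{t}\leq0$ at every state $I\subset V$. Then $f_{t}(I_{t},V_{t})$ is a supermartingale. Each transition changes a single site, so $\cL(ff')=f\cL f'+f'\cL f$ whenever $f$ and $f'$ depend on disjoint sets of sites. Therefore
\begin{equation}\label{product}
\mbox{a product of functions superharmonic in disjoint sets is superharmonic.}
\end{equation}

\begin{lem}\label{super}
Let $\lambda>\mu>0$ and $\kappa=1-\mu/\lambda$. Define
\[
\Psi_{Z}(I,V)=1_{\{V\cap Z=\emptyset\}}\,u_{Z}(I)\,u_{Z}(V)^{-\kappa},\qquad\Theta_{Z,t}(I,V)=1_{\{V\cap Z=\emptyset\}}\,u_{Z,t}(I),
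\]
both being $0$ if $V$ meets $Z$. Then $\Psi_{Z}$ and $(\Theta_{Z,T-t})_{0\leq t\leq T}$ are superharmonic in $B$.
\end{lem}

\begin{proof}
We may assume that $V\cap Z=\emptyset$. For $x\notin V$, write $u_{Z}(I\cup x)=(1-p_{x})u_{Z}(I)$ and $u_{Z}(V\cup x)=(1-q_{x})u_{Z}(V)$. Lemma \ref{bk}, applied to $I\cup x$ and $V$, gives $q_{x}\leq p_{x}$. If $x\notin Z$, the first infection of $x$ therefore multiplies $\Psi_{Z}$ by
\[
(1-p_{x})(1-q_{x})^{-\kappa}\leq(1-p_{x})^{\mu/\lambda}\leq1-\frac{\mu}{\lambda}\,p_{x}.
\]
If $x\in Z$, the factor is $0$, which is again at most $1-\mu p_{x}/\lambda$. The transition has rate $\lambda n_{x}(I)$, so its contribution to $\cL\Psi_{Z}$ is at most
\[
-\mu\, n_{x}(I)\,p_{x}\Psi_{Z}=u_{Z}(V)^{-\kappa}\,\mu\, n_{x}(I)\,[u_{Z}(I\cup x)-u_{Z}(I)].
\]
All other transitions leave $V$ unchanged and have the same rates as in $L_{\mu}$. Hence $\cL\Psi_{Z}\leq u_{Z}(V)^{-\kappa}L_{\mu}u_{Z}(I)\leq0$ by (\ref{backward}).

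For the second function, $\lambda>\mu$ and the monotonicity of $u_{Z,t}$ give $\cL\Theta_{Z,t}\leq L_{\mu}u_{Z,t}(I)\leq\partial_{t}\Theta_{Z,t}$.
\end{proof}

We also use expected occupation times as test functions. Consider the contact process with parameter $\nu<\mu_{c}$; here $\chi<\infty$ in every dimension \cite{L99}. For bounded $\psi\geq0$, let $H_{\psi}(S)=\E\int_{0}^{\infty}\sum_{z\in\xi_{t}^{S}}\psi(z)\,dt$. By the Markov property and additivity,
\begin{equation}\label{Hpsi}
L_{\nu}H_{\psi}(S)=-\sum_{z\in S}\psi(z),\qquad0\leq H_{\psi}(S\cup x)-H_{\psi}(S)\leq(g*\psi)(x).
\end{equation}
Let $H$ be the function corresponding to $\psi\equiv1/\chi$, so that $L_{\nu}H(S)=-|S|/\chi$. Put $D_{x}(S)=H(S\cup x)-H(S\setminus x)$. Let $m=\chi^{-1}\sum_{z}\int_{0}^{\infty}\pr(\xi_{t}^{z}\in\cdot)\,dt$, a measure on finite sets $A$ with $m(x\in A)=1$ for all $x$. By duality,
\begin{equation}\label{mrep}
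H(S)=m(A\cap S\neq\emptyset),\qquad D_{x}(S)=m\big(x\in A,\;A\cap(S\setminus x)=\emptyset\big).
\end{equation}
Thus $D_{x}(S)$ lies in $[0,1]$, decreases with $S$, and does not depend on whether $x\in S$. The next lemma says that infections can lower it only at a bounded rate, however large $S$ is.

\begin{lem}\label{lip}
For all $x$ and all finite $S$,
\[
\sum_{z\notin S}n_{z}(S)\,[D_{x}(S)-D_{x}(S\cup z)]\leq2\Delta+2/\nu.
\]
\end{lem}

\begin{proof}
Suppose first that $x\notin S$. Expanding the identity $L_{\nu}H(S\cup x)-L_{\nu}H(S)=-1/\chi$ shows that $\nu$ times the left side equals
\[
\frac{1}{\chi}-(1+\nu n_{x}(S))D_{x}(S)+\sum_{z\in S}[D_{x}(S\setminus z)-D_{x}(S)]+\nu\sum_{z\sim x,\,z\notin S}D_{z}(S\cup x).
\]
By (\ref{mrep}), the first sum is $m(x\in A,\,|A\cap S|=1)\leq1$. So the whole expression is at most $2+\nu\Delta$. If $x\in S$, apply this to $S\setminus x$ and use $n_{z}(S)=n_{z}(S\setminus x)+1_{\{z\sim x\}}$, which adds at most $\Delta$.
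\end{proof}

\section{Exponential estimates}\label{S3}

This section concerns only the ordinary contact process, for the models of Theorem \ref{IR} and with parameter $\nu\in[\mu_{c}/2,\mu_{c})$. No constant depends on $\nu$. We start with two lemmas on second moments.

For $0\leq p\leq d$, let $\Pi:\Z^{d}\to\Z^{p}$ be the projection on the first $p$ coordinates, and let $\bar{g}(w)=\sum_{z:\Pi z=w}g(z)$. For finite $W\subset\Z^{d}$, define
\[
N_{t}(z)=\sum_{x\in W}1_{\{z\in\xi_{t}^{x}\}},\qquad X_{w}=\int_{0}^{\infty}\sum_{z:\Pi z=w}N_{t}(z)\,dt,
\]
so that $\E X_{w}=\bar{g}_{W}(w):=\sum_{x\in W}\bar{g}(w-\Pi x)$. Define also
\[
\cQ(W)=\int_{0}^{\infty}\sum_{z}\E[N_{t}(z)^{2}]\,dt,\qquad\cE(W)=\int_{0}^{\infty}\|G_{t}*1_{W}\|^{2}\,dt.
\]

\begin{lem}\label{second}
We have
\[
\cQ(W)\leq(1+\varrho\chi)\,\cE(W),\qquad\sum_{w}\E X_{w}^{2}\leq\|\bar{g}_{W}\|^{2}+\varrho\,\|\bar{g}\|^{2}\cQ(W).
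\]
Moreover, $O=\int_{0}^{\infty}|\xi_{t}^{0}|\,dt$ satisfies $\E[O\,|R^{0}|]\leq C\chi^{3}$.
\end{lem}

\begin{proof}
We compute each variance as the expected sum of the squared jumps of the corresponding Doob martingale.

Let $h_{t}=G_{t}*1_{W}$. By duality, $N_{t}(z)$ has the law of $|\xi_{t}^{z}\cap W|$, whose mean is $h_{t}(z)$. By additivity, a change of $\xi^{z}$ at site $y$ and time $s$ moves the Doob martingale of this variable by at most $h_{t-s}(y)$. The expected rate of such changes is at most $G_{s}(y-z)+\nu\sum_{y'\sim y}G_{s}(y'-z)$, whose sum over $z$ is at most $\varrho\,\E|\xi_{s}^{0}|$. Therefore
\[
\sum_{z}\E[N_{t}(z)^{2}]\leq\|h_{t}\|^{2}+\varrho\int_{0}^{t}\E|\xi_{s}^{0}|\;\|h_{t-s}\|^{2}\,ds.
\]
Integrating over $t$ gives the first inequality.

A recovery mark at $(z,t)$ moves the Doob martingale of $X_{w}$ by at most $N_{t-}(z)\bar{g}(w-\Pi z)$. An arrow from $(z,t)$ to $z'$ moves it by at most $N_{t-}(z)\bar{g}(w-\Pi z')$. Squaring and summing gives $\sum_{w}\mathrm{Var}(X_{w})\leq\varrho\|\bar{g}\|^{2}\cQ(W)$, which is the second inequality.

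Take $p=0$ and $W=\{0\}$. Then $\bar{g}=\chi$ and $\cQ(W)=\chi$, so $\E O^{2}\leq C\chi^{3}$. Finally, $|R^{0}|$ is at most the total number of recoveries, which differs from $O$ by a centred variable of variance $\chi$. Hence $\E|R^{0}|^{2}\leq C\chi^{3}$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lem}\label{fourier}
Let $|W|=n\geq1$.

(a) $\cE(W)\leq Cn^{1+2/d}$ and $H(W)\geq cn^{1-2/d}$.

(b) If $p>4$ and $\Pi$ is injective on $W$, then $\|\bar{g}_{W}\|^{2}\leq Cn^{1+4/p}$. In particular, $\|\bar{g}\|\leq C$ for $p>4$.

(c) If $p=d-3$ and $\Pi$ is injective on $W$, then $\cE(W)\leq Cn$.
\end{lem}

\begin{proof}
Let $F\subset\Z^{j}$ have $n$ points and let $0<s<j$. Use $|\hat{1}_{F}|\leq n$ for $|k|\leq n^{-1/j}$, and Plancherel's identity for the remaining $k$. This gives
\begin{equation}\label{split}
\int_{[-\pi,\pi]^{j}}|\hat{1}_{F}(k)|^{2}\,|k|^{-s}\,dk\leq Cn^{1+s/j}.
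\end{equation}
By Plancherel's identity in space and time, (\ref{ir}), and $\int_{\R}(|k|^{2}+|\omega|)^{-2}d\omega=2|k|^{-2}$,
\begin{equation}\label{energy}
\cE(W)\leq C\int_{[-\pi,\pi]^{d}}|\hat{1}_{W}(k)|^{2}\,|k|^{-2}\,dk.
\end{equation}
The first bound in \textit{(a)} follows. The second follows from it and Lemma \ref{second}, since by the Cauchy--Schwarz inequality
\[
\chi H(W)=\int_{0}^{\infty}\sum_{z}\pr(N_{t}(z)>0)\,dt\geq\frac{(n\chi)^{2}}{\cQ(W)}.
\]

For \textit{(b)}, set $\omega$ and the last $d-p$ coordinates of $k$ equal to zero in (\ref{ir}). This shows that the Fourier transform of $\bar{g}$ is bounded by $C|k|^{-2}$. Now apply (\ref{split}) with $F=\Pi W$ and $s=4$.

For \textit{(c)}, note that $|k|^{-2}$ is comparable to the Fourier transform of the Green function of simple random walk. That Green function is at most $C(1+|x|)^{2-d}$. By (\ref{energy}) and injectivity,
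\[
\cE(W)\leq C\sum_{x,y\in W}(1+|x-y|)^{2-d}\leq Cn\sum_{w\in\Z^{d-3}}(1+|w|)^{2-d}\leq Cn.\qedhere
\]
\end{proof}

Our first exponential estimate says that any large set of infected sites in a box produces a much larger range in a slightly shifted box. For an integer $\ell\geq1$ and $y\in\Z^{d}$, write
\[
\Lambda_{y}=y+[-\ell,\ell]^{d},\qquad B_{y}=y+[-2\ell,2\ell]^{d}.
\]
Suppose that $\chi\geq3$, and set
\begin{equation}\label{choice}
n=\lceil\chi^{2}\log\chi\rceil,\qquad(p,\vartheta)=\begin{cases}(d-3,\;1)&\mbox{if }d\geq12,\\(d,\;n^{-2/d})&\mbox{if }5\leq d\leq11.\end{cases}
\end{equation}

\begin{prop}\label{range}
There are constants $M\geq1$ and $\eta\in(0,1]$ such that the following holds with $\ell=\lceil M\chi^{2}\rceil$ and $\theta=\eta/(\varrho\chi^{2})$. For every $W\subset\Lambda_{0}$ with $|\Pi W|\geq n$ and every unit vector $e\in\Z^{d}$,
\[
\E\exp\big(-\theta\,|\Pi(R_{B_{0}}^{W}\cap\Lambda_{e})|\big)\leq\exp(-\theta\eta\chi\vartheta n/2).
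\]
\end{prop}

\begin{proof}
Replacing $W$ by a subset can only increase the left side. We first choose a good subset, then bound the mean of the range, and finally prove concentration.

\textit{Step 1.} We may assume that $|W|=n$ and that $\Pi$ is injective on $W$. Let $q(W)=\cE(W)+\chi^{-1}\|\bar{g}_{W}\|^{2}$. We have $n^{4/(d-3)}\leq C\chi$ for $d\geq12$, and $n^{2/d}\leq C\chi$ for $d\geq5$. So in both cases of (\ref{choice}), Lemma \ref{fourier} gives $q(W)\leq Cn/\vartheta$ and $q(\{0\})\leq C$.

Form $W'$ by keeping each point of $W$ independently with probability $\vartheta$. Since $q$ is a translation invariant quadratic form in $1_{W}$,
\[
\E\,q(W')\leq\vartheta^{2}q(W)+\vartheta n\,q(\{0\})\leq C_{0}\vartheta n
\]
for a constant $C_{0}$. Hence some realization satisfies $|W'|-q(W')/(2C_{0})\geq\vartheta n/2$. Renaming it $W$, we have
\begin{equation}\label{sparse}
|W|\geq\vartheta n/2,\qquad q(W)\leq2C_{0}|W|.
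\end{equation}

\textit{Step 2.} Let $U=|\Pi(R_{B_{0}}^{W}\cap\Lambda_{e})|$. For each $x\in\Lambda_{0}$, choose signs $s_{i}=\pm1$ with $s_{i}(x_{i}-e_{i})\leq0$, and consider the orthant
\[
\Gamma_{x}=\{z:s_{i}(z_{i}-x_{i})\geq1\mbox{ for all }i\}.
\]
Then $\Gamma_{x}\cap\Lambda_{x}\subset\Lambda_{e}$. On the event $E_{x}=\{|R^{x}|\leq\ell/r\}$ we have $R^{x}\subset\Lambda_{x}\subset B_{0}$, and so $R^{x}\cap\Gamma_{x}\subset R_{B_{0}}^{x}\cap\Lambda_{e}$.

With $\mathbf{1}=(1,\dots,1)$, the Markov property gives $g(z+\mathbf{1})\geq G_{1}(\mathbf{1})g(z)$. By reflection symmetry, $\sum_{z\in\Gamma_{x}}g(z-x)\geq2^{-d}G_{1}(\mathbf{1})\chi\geq c\chi$. By Lemma \ref{second},
\[
\E[O;\,|R^{0}|>\ell/r]\leq C\chi^{3}/\ell\leq C\chi/M.
\]
We can therefore fix $M$ so large that the variables
\[
X'_{w}=\sum_{x\in W}1_{E_{x}}\int_{0}^{\infty}|\xi_{t}^{x}\cap\Gamma_{x}\cap\Pi^{-1}(w)|\,dt\leq X_{w}
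\]
satisfy $\sum_{w}\E X'_{w}\geq c\chi|W|$. At most $U$ of them are nonzero. Moreover, $\sum_{w}\E X_{w}^{2}\leq C\chi\,q(W)$ by Lemmas \ref{second} and \ref{fourier}\textit{(b)}. The Cauchy--Schwarz inequality and (\ref{sparse}) now give a constant $\eta\in(0,1]$ such that
\begin{equation}\label{meanU}
\E U\geq\frac{(c\chi|W|)^{2}}{C\chi\,q(W)}\geq2\eta\chi|W|.
\end{equation}

\textit{Step 3.} Write $\xi_{t}=\xi_{t,B_{0}}^{W}$. Let $U_{t}$ and $O_{t}$ be the conditional expectations of $U$ and of $\int_{t}^{\infty}|\xi_{s}|\,ds$, given the process up to time $t$. Both are functions of the finite Markov chain $(\xi_{t},\bigcup_{s\leq t}\xi_{s})$. By additivity, an infection increases each of them by an amount in $[0,\chi]$, and a recovery decreases each of them by such an amount.

Thus $Y_{t}=-\theta(U_{t}-\eta O_{t})$ has jumps of size at most $\theta\chi\leq1$, occurring at rate at most $\varrho|\xi_{t}|$, and its drift is $-\theta\eta|\xi_{t}|$. Since $e^{z}-1\leq z+z^{2}$ for $|z|\leq1$, the drift of $e^{Y_{t}}$ is at most
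\[
e^{Y_{t}}\,|\xi_{t}|\,(-\theta\eta+\varrho\theta^{2}\chi^{2})=0.
\]
Hence $\E e^{-\theta U}\leq e^{Y_{0}}\leq\exp(-\theta\,\E U+\theta\eta\chi|W|)$. We conclude by (\ref{meanU}) and (\ref{sparse}).
\end{proof}

The second exponential estimate bounds the number $J_{x}$ of recoveries that $\xi_{t}^{0}$ undergoes at the site $x$.

\begin{prop}\label{local}
There is a constant $\gamma>0$ such that $\E\exp(\gamma J_{x})\leq e$ for all $x$.
\end{prop}

\begin{proof}
By Lemma \ref{fourier}\textit{(b)} with $p=d$, we have $1\leq\|g\|\leq C$. So we can fix a constant $\gamma>0$ with $8\varrho\|g\|^{2}\gamma\leq1$. Let $\psi_{0}=0$ and
\[
\psi_{j+1}(z)=2\gamma1_{\{z=x\}}+(g*\psi_{j})(z)^{2}+\nu\sum_{z'\sim z}(g*\psi_{j})(z')^{2}.
\]
This sequence increases. Young's inequality gives $\|\psi_{j+1}\|_{1}\leq2\gamma+\varrho\|g\|^{2}\|\psi_{j}\|_{1}^{2}$, so $\|\psi_{j}\|_{1}\leq4\gamma$ by induction. The limit $\psi$ is a fixed point of the recursion, and $h=g*\psi\leq4\gamma\|g\|\leq1$.

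Let $J_{x}(t)$ count the recoveries at $x$ up to time $t$, and let $Y_{t}=\gamma J_{x}(t)+H_{\psi}(\xi_{t}^{0})$. By (\ref{Hpsi}), the jumps of $Y_{t}$ have size at most $1$. Using $e^{z}-1\leq z+z^{2}$ again, the drift of $e^{Y_{t}}$ is at most
\[
e^{Y_{t}}\sum_{z\in\xi_{t}^{0}}\Big[-\psi(z)+(\gamma+\gamma^{2})1_{\{z=x\}}+h(z)^{2}+\nu\sum_{z'\sim z}h(z')^{2}\Big]\leq0.
\]
So $e^{Y_{t}}$ is a nonnegative local supermartingale. Fatou's lemma gives $\E e^{\gamma J_{x}}\leq e^{h(0)}\leq e$.
\end{proof}

\section{Main results}\label{S4}

In Subsection \ref{S41} we prove the following finite-size criterion, whose hypothesis involves only the ordinary contact process. Theorem \ref{main} is proved in Subsection \ref{S42}.

\begin{thm}\label{crit}
For each $d\geq2$ there is $\delta_{0}>0$ with the following property. Let $\lambda>\mu>0$ and $\kappa=1-\mu/\lambda$. Let $\ell\geq1$, $p\leq d$ and $1\leq n\leq|\Pi\Lambda_{0}|$ be integers, and let $\theta>0$ and $\alpha\in(0,1)$. Suppose that the contact process with parameter $\mu$ satisfies
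\begin{equation}\label{hyp}
\E\exp\big(-\theta\,|\Pi(R_{B_{0}}^{W}\cap\Lambda_{e})|\big)\leq\alpha
\end{equation}
for all unit vectors $e$ and all $W\subset\Lambda_{0}$ with $|\Pi W|\geq n$. If $\ell e^{\theta n}\alpha^{\kappa/2}\leq\delta_{0}$, then $\beta(\lambda,\mu)>0$ and (\ref{growth}) holds for some $K$.
\end{thm}

\subsection{Failed steps}\label{S41}

Assume the hypotheses of Theorem \ref{crit}, and put $\delta=e^{\theta n}\alpha^{\kappa/2}$. Since $B_{0}$ is finite, we can fix $T$ such that, with $B=B_{0}$,
\begin{equation}\label{Tchoice}
u_{Z,T}(S)\leq u_{Z}(S)+\alpha^{\kappa/2}\qquad\mbox{for all }Z,S\subset B_{0}.
\end{equation}
For $y\in\Z^{d}$ let
\[
\sigma_{y}=\inf\{j\in\{0,1,\dots\}:|\Pi(V_{jT}\cap\Lambda_{y})|\geq n\}.
\]
A \textit{step} is an ordered pair $(y,y')$ with $|y-y'|_{1}=1$. It \textit{fails} if $\sigma_{y}<\infty$ and $\sigma_{y'}>\sigma_{y}+1$. Failures of distant steps need not be independent, but they obey the following product bound.

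\begin{prop}\label{steps}
Suppose that $I_{0}=V_{0}$. If $(y_{i},y_{i}')$, $1\leq i\leq k$, are steps whose boxes $B_{y_{i}}$ are disjoint, then they all fail with probability at most $(3\delta)^{k}$.
\end{prop}

\begin{proof}
Consider first a single step $(y,y')$, and take $B=B_{y}$ in Lemma \ref{super}. Select each point of $\Z^{p}$ independently with probability $1-e^{-\theta}$. Let $Z$ be the set of sites of $\Lambda_{y'}$ whose projection is selected. A given set $S$ avoids $Z$ with probability $\exp(-\theta|\Pi(S\cap\Lambda_{y'})|)$. Let $\Psi$ and $\Theta_{t}$ be the averages of $\Psi_{Z}$ and $\Theta_{Z,t}$ over $Z$. Then $\Psi+2$ and $(\Theta_{T-t})_{t\leq T}$ are superharmonic in $B_{y}$, and
\begin{equation}\label{ends}
\Psi(V,V)\leq1,\qquad\Theta_{0}(I,V)=\exp\big(-\theta|\Pi(V\cap\Lambda_{y'})|\big).
\end{equation}

By (\ref{Tchoice}) and the definition of $\Psi_{Z}$,
\[
\Theta_{Z,T}(I,V)\leq\alpha^{\kappa/2}\Psi_{Z}(I,V)+1_{\{u_{Z}(V)>\sqrt{\alpha}\}}+\alpha^{\kappa/2}.
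\]
If $|\Pi(V\cap\Lambda_{y})|\geq n$, then by (\ref{hyp}) the average of $u_{Z}(V)$ is at most $\alpha$. By Markov's inequality, the average of the indicator is then at most $\sqrt{\alpha}\leq\alpha^{\kappa/2}$. Thus
\begin{equation}\label{switch}
e^{\theta n}\Theta_{T}(I,V)\leq\delta\,(\Psi(I,V)+2)\qquad\mbox{whenever }|\Pi(V\cap\Lambda_{y})|\geq n.
\end{equation}

For integers $j\geq0$, define
\[
M_{j}=\begin{cases}
\delta\,(\Psi(\zeta_{jT})+2)&\mbox{if }j<\sigma_{y},\\
e^{\theta n}\,\Theta_{T}(\zeta_{jT})&\mbox{if }j=\sigma_{y},\\
e^{\theta n}\,\Theta_{0}(\zeta_{(\sigma_{y}+1)T})&\mbox{if }j>\sigma_{y}.
\end{cases}
\]
By (\ref{ends}) and (\ref{switch}), $M_{0}\leq3\delta$. If the step fails, then $M_{j}\geq1$ for all $j>\sigma_{y}$.

Condition on the process up to time $jT$, which determines the case we are in. In the three cases respectively, let $f_{t}$ be $\delta(\Psi+2)$, or $e^{\theta n}\Theta_{T-t}$, or the constant $M_{j}$. Then $(f_{t})$ is superharmonic in $B_{y}$, and
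\[
M_{j}=f_{0}(\zeta_{jT}),\qquad M_{j+1}\leq f_{T}(\zeta_{(j+1)T}).
\]
The last inequality uses (\ref{switch}) when $\sigma_{y}=j+1$, and is an equality otherwise.

Now construct such a process $M^{(i)}$ for each of the $k$ steps. By (\ref{product}), $\prod_{i}M_{j}^{(i)}$ is a nonnegative supermartingale. It starts from at most $(3\delta)^{k}$, and it is eventually at least $1$ if all the steps fail. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
From the standard initial configuration, the event $I_{1}=V_{1}=\Lambda_{0}$ has positive probability. By the Markov property we may therefore start from $I_{0}=V_{0}=\Lambda_{0}$, so that $\sigma_{0}=0$.

Call a directed nearest neighbour edge $(v,v+e)$ of $\Z^{d}$ \textit{closed} if one of the steps $(\ell v+ie,\ell v+(i+1)e)$, $0\leq i<\ell$, fails. Otherwise call it \textit{open}. For an open edge,
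\[
\sigma_{\ell(v+e)}\leq\sigma_{\ell v}+\ell.
\]
The boxes of these steps lie in $\ell v+[-3\ell,3\ell]^{d}$, and two such cubes are disjoint when $|v-v'|_{\infty}\geq7$. Among any $k$ edges we can find at least $k/k_{0}$ whose tails are pairwise this far apart, where $k_{0}=2d\cdot13^{d}$. Take $\delta_{0}\leq1/3$. Summing Proposition \ref{steps} over the choice of one failed step on each of these edges, we get
\begin{equation}\label{peierls}
\pr(k\mbox{ given edges are all closed})\leq(3\delta_{0})^{k/k_{0}}.
\end{equation}

We now use a contour argument, as in \cite{D84}. Fix $v$, orthogonal unit vectors $e,e'$, and $N\geq1$. Consider the square $\{v+ie+je':0\leq i,j\leq N\}$, with its edges directed along $e$ (east) and $e'$ (north). Suppose that no open directed path joins $v$ to $v+N(e+e')$. Then there is a self-avoiding dual path that enters the square through its left or top side and leaves through its bottom or right side, with sites reachable from $v$ on its right and unreachable sites on its left.

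Let $k$ be the length of this path. Each of its moves east or south crosses a closed edge and lowers $j-i$ by one. Each other move raises $j-i$ by one. Since $j-i$ is positive at the start and negative at the end, the path crosses at least $k/2$ closed edges, and it has at most $2k$ possible starting points. By (\ref{peierls}), the probability that there is no open directed path is at most
\[
\sum_{k\geq1}2k\,3^{k}\,(3\delta_{0})^{k/(2k_{0})}.
\]
We fix $\delta_{0}$ so that this sum is at most $1/(4d)$.

Since $2Ne=N(e+e')+N(e-e')$, any $v\in2\Z^{d}$ can be reached from $0$ by at most $2d$ such diagonal moves, using $2|v|_{1}$ edges in total. Hence $\pr(\sigma_{\ell v}\leq2\ell|v|_{1})\geq1/2$.

Given $x$, choose $v\in2\Z^{d}$ with $x\in\Lambda_{\ell v}$. With probability at least $1/2$, the box $\Lambda_{\ell v}$ contains an infected site at some time not later than $2\ell T|v|_{1}$. At the first such time, apply the strong Markov property and compare with the contact process with parameter $\mu$. This shows that $x$ is infected within one more unit of time, with conditional probability bounded below uniformly in $x$. We have proved (\ref{growth}). By the reverse Fatou lemma, $V_{\infty}$ is then infinite with positive probability. Since each $V_{t}$ is finite, $\beta(\lambda,\mu)>0$.
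\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{S42}

\begin{proof}[Proof of (i)]
Let $\varepsilon=\mu_{c}-\mu$, and let $c_{*}\in(0,1/2]$ be a constant to be chosen. Suppose that $\lambda\leq\mu_{c}+c_{*}\varepsilon$. Use the contact process with parameter $\nu=\mu_{c}-c_{*}\varepsilon$ to define $\chi$, $H$ and $D_{x}=D_{x}(I)$. If $\lambda\leq\nu$, that process dominates $I_{t}$ and we are done. So assume that $\mu_{c}/2\leq\nu<\lambda\leq2\mu_{c}$.

Regarding $H$ as a function of $I$, we have
\begin{equation}\label{drift}
\cL H=-\frac{|I|}{\chi}+(\lambda-\nu)F_{\rm new}-(\nu-\mu)F_{\rm old},
\end{equation}
where, with $n_{x}=n_{x}(I)$,
\[
F_{\rm new}=\sum_{x\notin V}n_{x}D_{x},\qquad F_{\rm old}=\sum_{x\in V\setminus I}n_{x}D_{x}.
\]
We control $F_{\rm new}$ by $F_{\rm old}$, using the fact that a newly infected site may recover before $D_{x}$ has changed much. For $s\in(0,1)$ put
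\[
P_{1}=\sum_{x\in I}n_{x}(D_{x}-2s)_{+},\qquad P_{2}=\sum_{x\in V\setminus I}n_{x}(D_{x}-s)_{+}.
\]
We claim that, for a constant $C_{1}$,
\begin{align*}
\cL P_{1}&\geq\lambda\sum_{x\notin V}n_{x}(D_{x}-2s)_{+}-C_{1}\sum_{x\in I}n_{x}1_{\{D_{x}>2s\}},\\
\cL P_{2}&\geq\sum_{x\in I}n_{x}(D_{x}-s)_{+}-C_{1}\sum_{x\in V\setminus I}n_{x}1_{\{D_{x}>s\}}.
\end{align*}
Indeed, $P_{1}$ is the sum of $1_{\{y\in I,\,x\in I\}}(D_{x}-2s)_{+}$ over ordered pairs $y\sim x$. A term equal to zero cannot decrease. If $y\in I$ and $x\notin V$, the term jumps from zero to $(D_{x}-2s)_{+}$ at rate at least $\lambda$. A positive term can decrease only through a recovery at $x$ or $y$, or through an infection elsewhere. By Lemma \ref{lip}, its drift is at least $-2-\lambda(2\Delta+2/\nu)\geq-C_{1}$. The argument for $P_{2}$ is the same, with the recovery of $x$ in place of its first infection.

Let $P=P_{1}+C_{1}P_{2}/s$. Since $1_{\{D>2s\}}\leq(D-s)_{+}/s$ and $1_{\{D>s\}}\leq D/s$, the claim gives
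\[
\cL P\geq\lambda\,(F_{\rm new}-2s\Delta|I|)-(C_{1}/s)^{2}F_{\rm old}.
\]
Put $\tau=1-\nu/\lambda$. Combining the last bound with (\ref{drift}),
\[
\cL(H-\tau P)\leq-\Big[\frac{1}{\chi}-2s\Delta(\lambda-\nu)\Big]|I|-\Big[\nu-\mu-\tau(C_{1}/s)^{2}\Big]F_{\rm old}.
\]
By (\ref{chi}), $(\lambda-\nu)\chi\leq2(\mu_{c}-\nu)\chi\leq C$, whatever the value of $c_{*}$. So we can fix $s$, independently of $c_{*}$, so that the first bracket is at least $1/(2\chi)$. Next, $\nu-\mu\geq\varepsilon/2$ and $\tau\leq4c_{*}\varepsilon/\mu_{c}$. So we can fix $c_{*}$ so that the second bracket is nonnegative.

Let $\Phi(t)=\int_{0}^{t}\E|I_{t'}|\,dt'$. We have $H\geq0$, $H(\{0\})=1$ and $0\leq\tau P\leq C|I|$. Dynkin's formula therefore gives
\[
\frac{\Phi(t)}{2\chi}\leq1+C\,\E|I_{t}|=1+C\,\Phi'(t).
\]
If $\Phi$ ever exceeded $2\chi$, it would grow exponentially from then on. This is impossible, because $\E|I_{t}|$ grows at most polynomially. Hence the expected total number of recoveries is $\Phi(\infty)\leq2\chi$. So the process dies out, and $\E|V_{\infty}|\leq2\chi$.
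\end{proof}

\begin{proof}[Proof of (ii)]
Let $\kappa=1-\mu/\lambda$. It suffices to prove the conclusion when
\begin{equation}\label{kappa}
\kappa>C_{*}(\mu_{c}-\mu)^{b}
\end{equation}
for a large constant $C_{*}$. Indeed, $\kappa\geq1-\mu_{c}/\lambda$, so the hypotheses of \textit{(ii)} imply (\ref{kappa}) if $C=2\mu_{c}C_{*}$ and $Cc^{b}\leq\mu_{c}$.

Put $\nu=\mu_{c}-(\kappa/C_{*})^{1/b}$, which is smaller than $\mu$ by (\ref{kappa}). For large $C_{*}$ we have $\nu\geq\mu_{c}/2$. By (\ref{chi}), $\chi=\chi(\nu)$ satisfies $\kappa\chi^{b}\geq cC_{*}$; in particular, $\chi\geq3$ for large $C_{*}$.

Take $n,p,\vartheta$ from (\ref{choice}) and $\ell,\theta$ from Proposition \ref{range}. Then $n\leq(2\ell+1)^{p}$. Since the range increases with the infection parameter, (\ref{hyp}) holds with $\alpha=\exp(-\theta\eta\chi\vartheta n/2)$.

We have $\vartheta\chi\geq c\chi^{b}$. This is trivial for $d\geq12$, and otherwise it follows from $\vartheta\geq n^{-2/5}$. Therefore $\eta\kappa\vartheta\chi/4\geq cC_{*}$. Since also $\theta n\geq(\eta/\varrho)\log\chi$, we get for large $C_{*}$
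\[
\ell e^{\theta n}\alpha^{\kappa/2}=\ell\exp\big(-\theta n\,(\eta\kappa\vartheta\chi/4-1)\big)\leq2M\chi^{2-(\eta/\varrho)(cC_{*}-1)}\leq\delta_{0}.
\]
Theorem \ref{crit} applies.
\end{proof}

For the last two parts, fix $\lambda\in(0,\mu_{c})$. Constants may now depend on $\lambda$. Let $J$ be the total number of transitions of $\zeta_{t}$, and let $\mu_{0}=(\lambda+\mu_{c})/2$.

\begin{lem}\label{tail}
For all integers $N\geq1$ and all $\mu\in[\mu_{0},\mu_{c}+1/N]$,
\[
\pr(J\geq N)\leq C\exp(-cN^{a}).
\]
\end{lem}

\begin{proof}
We may assume that $N$ is large. Suppose first that $\mu<\mu_{c}$, and define $H$ with $\nu=\mu$. Let
\[
Y(I,V)=H(I)+(\mu/\lambda-1)H(V).
\]
Since $D_{x}(V)\leq D_{x}(I)$, the first infection of $x$ increases $Y$ by at most $(\mu/\lambda)D_{x}(I)$. This transition has rate $\lambda n_{x}(I)$. Hence $\cL Y\leq L_{\mu}H(I)\leq0$. Along the jump chain, stopped at extinction, $Y$ is therefore a supermartingale. Its initial value and its increments are bounded by $\mu_{c}/\lambda$.

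On $\{J\geq N\}$, let $V^{(N)}$ be the set of sites infected up to the $N$th transition. Suppose that $|V^{(N)}|\geq N^{1-a}$. By Lemma \ref{fourier}\textit{(a)} and the choice of $a$, the value of $Y$ after $N$ transitions is at least
\[
cN^{(1-a)(1-2/d)}=cN^{(1+a)/2}.
\]
By the Azuma--Hoeffding inequality, this has probability at most $\exp(-cN^{a})$.

Suppose instead that $|V^{(N)}|<N^{1-a}$. Then some site $x$ with $|x|_{\infty}\leq rN$ changes state at least $N^{a}$ times, and so recovers at least $(N^{a}-1)/2$ times. Since $\lambda<\mu$, we can couple so that $I_{t}\subset\xi_{t}^{0}$, with the same recovery marks. Then $J_{x}\geq(N^{a}-1)/2$. By Proposition \ref{local} and a union bound, this has probability at most $CN^{d}\exp(-\gamma N^{a}/2)$. This proves the lemma for $\mu\in[\mu_{0},\mu_{c})$, with constants independent of $\mu$.

Now let $\mu\in[\mu_{c},\mu_{c}+1/N]$ and $\mu'=\mu_{c}-1/N$. Raising the reinfection parameter from $\mu'$ to $\mu$ multiplies each transition probability of the jump chain by at most $\mu/\mu'$. The event $\{J\geq N\}$ depends only on the first $N$ transitions. So its probability is multiplied by at most $(\mu/\mu')^{N}\leq C$.
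\end{proof}

\begin{proof}[Proof of (iii)]
We may assume that $\mu-\mu_{c}\leq1$. Survival implies $J=\infty$ almost surely. Apply Lemma \ref{tail} with $N=\lfloor1/(\mu-\mu_{c})\rfloor$.
\end{proof}

\begin{proof}[Proof of (iv)]
Before extinction, transitions occur at rate at least $1$. Hence $\pr(I_{t}\neq\emptyset)\leq\pr(J\geq t/2)+e^{-ct}$, and Lemma \ref{tail} gives the upper bound.

For the lower bound, consider the contact process with parameter $\mu_{c}$. We have $\E|\xi_{s}^{0}|\geq1$ for all $s$. Otherwise submultiplicativity would make $\int_{0}^{\infty}\E|\xi_{s}^{0}|\,ds$ finite, contradicting the lower bound in (\ref{chi}).

Let $s=t^{1/(d+1)}$ and $B=[-Ks,Ks]^{d}\cap\Z^{d}$. The expected number of paths from the origin that use more than $Ks/r$ arrows by time $s$ is at most $\sum_{j>Ks/r}(\mu_{c}\Delta s)^{j}/j!$. This is at most $1/2$ for a large constant $K$. Then $\E|\xi_{s,B}^{0}|\geq1/2$, so some site $x$ satisfies $\pr(x\in\xi_{s,B}^{0})\geq1/(2|B|)$. By duality and the Markov property, $\pr(0\in\xi_{2s,B}^{0})\geq(2|B|)^{-2}$. Iterating,
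\[
\pr(\xi_{t,B}^{0}\neq\emptyset)\geq(2|B|)^{-t/s-2}.
\]

With probability at least $(c/|B|)^{|B|}$, the first $|B|-1$ transitions of $\zeta$ are first infections that fill $B$. From then on, the infected set dominates the critical contact process confined to $B$. Therefore
\[
\pr(I_{t}\neq\emptyset)\geq(c/|B|)^{|B|}\,(2|B|)^{-t/s-2}\geq\exp\big(-Ct^{d/(d+1)}\log t\big).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} {\sc Ahlswede, R.} and {\sc Daykin, D.E.} (1978). An inequality for the weights of two families of sets, their unions and intersections. {\em Z. Wahrsch. Verw. Gebiete} {\bf 43} 183--185.

\bibitem{AB} {\sc Aizenman, M.} and {\sc Barsky, D.J.} (1987). Sharpness of the phase transition in percolation models. {\em Comm. Math. Phys.} {\bf 108} 489--526.

\bibitem{AN} {\sc Aizenman, M.} and {\sc Newman, C.M.} (1984). Tree graph inequalities and critical behavior in percolation models. {\em J. Statist. Phys.} {\bf 36} 107--143.

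\bibitem{AR} {\sc Andjel, E.} and {\sc Rolla, L.T.} (2023). On the one-dimensional contact process with enhancements. arXiv:2312.02059.

\bibitem{BW} {\sc Barsky, D.J.} and {\sc Wu, C.C.} (1998). Critical exponents for the contact process under the triangle condition. {\em J. Statist. Phys.} {\bf 91} 95--124.

\bibitem{BHK} {\sc van den Berg, J.}, {\sc H\"aggstr\"om, O.} and {\sc Kahn, J.} (2006). Some conditional correlation inequalities for percolation and related processes. {\em Random Structures Algorithms} {\bf 29} 417--435.

\bibitem{BK} {\sc van den Berg, J.} and {\sc Kahn, J.} (2001). A correlation inequality for connection events in percolation. {\em Ann. Probab.} {\bf 29} 123--126.

\bibitem{BG} {\sc Bezuidenhout, C.} and {\sc Grimmett, G.} (1990). The critical contact process dies out. {\em Ann. Probab.} {\bf 18} 1462--1482.

\bibitem{DH} {\sc Dammer, S.M.} and {\sc Hinrichsen, H.} (2004). Spreading with immunization in high dimensions. {\em J. Stat. Mech.} P07011. arXiv:cond-mat/0405577.

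\bibitem{D80} {\sc Durrett, R.} (1980). On the growth of one-dimensional contact processes. {\em Ann. Probab.} {\bf 8} 890--907.

\bibitem{D84} {\sc Durrett, R.} (1984). Oriented percolation in two dimensions. {\em Ann. Probab.} {\bf 12} 999--1040.

\bibitem{DS} {\sc Durrett, R.} and {\sc Schinazi, R.B.} (2000). Boundary modified contact processes. {\em J. Theoret. Probab.} {\bf 13} 575--594.

\bibitem{GCR} {\sc Grassberger, P.}, {\sc Chat\'e, H.} and {\sc Rousseau, G.} (1997). Spreading in media with long-time memory. {\em Phys. Rev. E} {\bf 55} 2488--2495.

\bibitem{JH} {\sc Jim\'enez-Dalmaroni, A.} and {\sc Hinrichsen, H.} (2003). Epidemic processes with immunization. {\em Phys. Rev. E} {\bf 68} 036103.

\bibitem{L99} {\sc Liggett, T.M.} (1999). {\em Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.} Springer, Berlin.

\bibitem{Sa} {\sc Sakai, A.} (2001). Mean-field critical behavior for the contact process. {\em J. Statist. Phys.} {\bf 104} 111--143.

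\bibitem{S} {\sc Stacey, A.} (2003). Partial immunization processes. {\em Ann. Appl. Probab.} {\bf 13} 669--690.

\bibitem{T} {\sc Tzioufas, A.} (2010). On the growth of one-dimensional reverse immunization contact processes. arXiv:1010.0629.

\bibitem{T2} {\sc Tzioufas, A.} (2014). A note on monotonicity of spatial epidemic models. arXiv:1405.7580.

\end{thebibliography}
\end{document}
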